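\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\usepackage{hyperref}

\begin{document}

\title[Freeness of multi-arrangements by long division]{The homological criterion for freeness of multi-arrangements, by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DiPasquale showed that freeness and local freeness of a multi-arrangement can be read from the cohomology of a co-chain complex assembled from modules of Brandt and Terao. We give a short, self-contained proof of both statements over an arbitrary field. In general coordinates we discard one variable at each step of the complex, and a single lemma on division by a monic polynomial then gives all four implications. The proof uses no spectral sequences, derived functors, depth, or Cohen-Macaulay modules, and it does not need Hilbert's syzygy theorem.
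\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\A$ be a finite set of linear hyperplanes in a vector space $V$ of dimension $\ell\ge 1$ over a field $\kk$. Put $S=\Sym(V^*)$, and choose for each $H\in\A$ a linear form $\alpha_H$ with kernel $H$. Together with a function $\m:\A\to\Z_{>0}$, the set $\A$ forms a multi-arrangement, and its module of derivations is
\[
D(\A,\m)=\{\theta\in\Der_\kk(S)\mid \theta(\alpha_H)\in\alpha_H^{\m(H)}S\text{ for all }H\in\A\}.
\]
These modules go back to Saito~\cite{Saito} for $\m\equiv1$ and to Ziegler~\cite{Ziegler} in general. One calls $(\A,\m)$ \textit{free} when $D(\A,\m)$ is a free $S$-module, and \textit{locally free} when $D(\A,\m)$ defines a vector bundle on $\mathbb{P}^{\ell-1}$.

DiPasquale attached to $(\A,\m)$ a co-chain complex $\cD^\bullet(\A,\m)$, recalled in Definition~\ref{defn:Complex}, which detects both properties. Our purpose is to give an elementary proof of his theorem.

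\begin{thm}[{DiPasquale~\cite[Theorem~1.1]{DiPasquale}}]\label{thm:Free}
Let $(\A,\m)$ be a multi-arrangement over any field, and write $H^k=H^k(\cD^\bullet(\A,\m))$. Then
\begin{enumerate}
\item $(\A,\m)$ is free $\iff$ $H^k=0$ for every $k>0$;
\item $(\A,\m)$ is locally free $\iff$ $H^k$ has finite length for every $k>0$.
\end{enumerate}
\end{thm}

The complex is spliced together from maps $\tau_k:D_k\to\cD^k$, where $D_0=D(\A,\m)$ and $D_{k+1}=\coker\tau_k$. Its higher cohomology vanishes exactly when every $\tau_k$ is injective. The idea of our proof is to choose general coordinates $x_1,\ldots,x_\ell$ and to regard $\tau_k$ as a map of modules over the subring $R_k=\kk[x_{k+1},\ldots,x_\ell]$. Over this ring $\cD^k$ is free, and the kernel and cokernel of $\tau_k$ are killed by a polynomial which is monic in $x_{k+1}$. From this we get
\begin{equation}\label{eq:Step}
D_k\text{ is projective over }R_k
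\iff
\begin{cases}
\tau_k\text{ is injective, and}\\
D_{k+1}\text{ is projective over }R_{k+1}.
\end{cases}
\tag{$*$}
\end{equation}
Since $R_0=S$ and $R_\ell$ is a field, these equivalences combine to give (1). Inverting $x_\ell$ in them gives (2).

The proof in~\cite{DiPasquale} shows that $\cD^k$ is Cohen-Macaulay of codimension $k$ and that $H^k$ is supported in codimension at least $k+2$. It then appeals to a theorem of Schenck and Stiller~\cite[Theorem~3.4]{SchenckStiller}, which rests on a hyperExt spectral sequence (see also~\cite{Schenck}). Allday, Franz, and Puppe~\cite[\S~3]{AFP} prove a closely related theorem on complexes of Cohen-Macaulay modules without spectral sequences. They use depth estimates, the Auslander-Buchsbaum formula, and the characterization of syzygies by depth, and freeness enters through Hilbert's syzygy theorem. Here Lemma~\ref{lem:Division} takes the place of all of this theory, and Proposition~\ref{prop:Coordinates} takes the place of the two hypotheses verified in~\cite{DiPasquale}. A different criterion, in terms of sheaves on the intersection lattice, is due to Yuzvinsky~\cite{Yuzvinsky} and was sharpened by M\"ucksch~\cite{Mucksch}.

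Several of our ingredients are borrowed. For $\m\equiv 1$, the modules $D_k$, the maps $\tau_k$, and the injectivity of these maps for free arrangements are the work of Brandt and Terao~\cite[\S~4]{BrandtTerao}. Lemma~\ref{lem:Local} is a form of~\cite[Lemma~4.12]{BrandtTerao}, which builds on the local functors of Solomon and Terao~\cite{SolomonTerao}. Trading the Cohen-Macaulay property for freeness over a polynomial subring is a classical device (Hironaka's criterion), and both halves of Lemma~\ref{lem:Division} use known techniques (see Remark~\ref{rem:Credit}). Our contribution is the observation that, along a flag of such subrings, the whole theorem reduces to that one-variable lemma. None of the cited results is used as an input.

In \S~\ref{sec:Preliminaries} we fix notation and prove the division lemma. In \S~\ref{sec:Criterion} we construct the complex and prove Theorem~\ref{thm:Free}. Appendix~\ref{app:Flats} compares the two usual descriptions of local freeness.

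\subsection{Examples}
The following examples show how~\eqref{eq:Step} works in low dimension. In both we use that $\tau_0$ and $\tau_1$ are always injective (Remark~\ref{rem:Cohomology}).

\begin{exm}
Let $\ell=2$. The module $D_2$ is projective over $R_2=\kk$. So $D_1$ is projective over $\kk[x_2]$, and then $D_0$ is projective over $\kk[x_1,x_2]$. This is Ziegler's result~\cite{Ziegler} that every multi-arrangement in the plane is free.
\end{exm}

\begin{exm}\label{ex:FourPlanes}
Let $\ell=3$ and give the planes defined by $x,y,z,x+y+z$ the multiplicities $a,b,c,d$. No three of the planes share a line, which gives $\cD^2=\cD^3=0$, while
\[
H^1\cong D_2\cong S/\langle x^a,y^b,z^c,(x+y+z)^d\rangle .
\]
This module is non-zero and of finite length, so it is not projective over the one-variable ring $R_2$. By~\eqref{eq:Step} the failure passes to $D_1$ and then to $D_0$. It disappears when the variable of $R_2$ is inverted. Thus $(\A,\m)$ is locally free but not free.
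\end{exm}

\section{Preliminaries}\label{sec:Preliminaries}
We fix $(\A,\m)$ and drop $\m$ from the notation; every subset $\B\subseteq\A$ carries the restricted multiplicity. A \textit{flat} is an intersection of hyperplanes of $\A$, the empty intersection being $V$. We write $L_k$ for the set of flats of codimension $k$. For $\B\subseteq\A$, the \textit{rank} $r(\B)$ is the codimension of $\bigcap_{H\in\B}H$. For a flat $X$ and a prime $P\subset S$ we put
\[
\B_X=\{H\in\B\mid X\subseteq H\},\qquad \B(P)=\{H\in\B\mid\alpha_H\in P\}.
\]
Under the identification $\Der_\kk(S)=S\otimes_\kk V$, the module $D(\B)$ is the kernel of
\begin{equation}\label{eq:Kernel}
S\otimes_\kk V\longrightarrow\bigoplus_{H\in\B}S/\langle\alpha_H^{\m(H)}\rangle,\qquad p\otimes v\longmapsto(\alpha_H(v)\,p)_{H\in\B}.
\end{equation}

Write $S_+$ for the ideal generated by $V^*$. Local freeness of $(\A,\m)$ says that $D(\A)_P$ is free over $S_P$ for every prime $P\neq S_+$. We use the following textbook facts, in which $M$ is a finitely generated graded $S$-module and $U$ is any spanning subset of $V^*$.
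\begin{itemize}
\item[(F1)] $M$ is free if and only if it is projective.
\item[(F2)] $M_P$ is free for all primes $P\ne S_+$ if and only if $M[x^{-1}]$ is projective over $S[x^{-1}]$ for all $x\in U$.
\item[(F3)] $M$ has finite length if and only if $M[x^{-1}]=0$ for all $x\in U$.
\end{itemize}
We also use Schanuel's lemma: if two projective modules $F,F'$ surject onto the same module, with kernels $K,K'$, then $K\oplus F'\cong K'\oplus F$.

\begin{lem}[Division lemma]\label{lem:Division}
Let $R$ be a commutative ring and $\tau:M\to F$ a map of $R[x]$-modules, with $F$ free. Suppose that a monic polynomial $f\in R[x]$ kills both $\ker\tau$ and $N=\coker\tau$. Then $M$ is projective over $R[x]$ if and only if $\tau$ is injective and $N$ is projective over $R$.
\end{lem}
\begin{proof}
Suppose $M$ is projective, hence a summand of a free $R[x]$-module. Taking the quotient in long division by $f$ is an $R$-linear map $R[x]\to R[x]$ which sends $fp$ to $p$. Apply it in each coordinate of the free module and project back to $M$. This gives an $R$-linear map $q:M\to M$ with $q(fv)=v$ for all $v\in M$. In particular $f$ kills no non-zero element of $M$, so $\ker\tau=0$. Now identify $M$ with its image, so that $fF\subseteq M\subseteq F$. Then $v\mapsto q(fv)$ is an $R$-linear retraction of $F$ onto $M$. Hence $N$ is isomorphic to a summand of the free $R$-module $F$.

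Conversely, suppose $\tau$ is injective and $N$ is projective over $R$. Then $N[x]=R[x]\otimes_RN$ is projective over $R[x]$, acting on the first factor. The sequence
\[
0\longrightarrow N[x]\xrightarrow{\ x\otimes1-1\otimes x\ }N[x]\xrightarrow{\ p\otimes n\mapsto pn\ }N\longrightarrow0
\]
is exact: the first map preserves leading coefficients, and modulo its image we have $p\otimes n\equiv1\otimes pn$. Comparing with $0\to M\to F\to N\to0$, Schanuel's lemma gives $M\oplus N[x]\cong N[x]\oplus F$. So $M$ is projective.
\end{proof}

\begin{remark}\label{rem:Credit}
Splitting off a submodule by taking polynomial parts is familiar from Fuhrmann's polynomial models in linear systems theory~\cite{Fuhrmann}. The displayed sequence is the characteristic sequence of an endomorphism; see~\cite[Chapter~XII]{Bass}.
\end{remark}

\section{The homological criterion}\label{sec:Criterion}
We run the recursion of Brandt and Terao on all subsets of $\A$ at once, always summing over the same index set $L_k$. This only adds zero summands (Remark~\ref{rem:Agree}), and it lets us compare different subsets term by term.

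\begin{defn}\label{defn:Complex}
For $k\ge0$ we define finitely generated graded $S$-modules $D_k(\B)$ for $\B\subseteq\A$, along with functorial maps $\phi_k:D_k(\B)\to D_k(\B')$ for $\B'\subseteq\B$. Start with $D_0(\B)=D(\B)$ and let $\phi_0$ be the inclusion. Given $D_k$ and $\phi_k$, let
\[
\tau_k(\B):D_k(\B)\longrightarrow\cD^k(\B):=\bigoplus_{X\in L_k}D_k(\B_X)
\]
be the map with components $\phi_k$, and put $D_{k+1}(\B)=\coker\tau_k(\B)$. For $\B'\subseteq\B$, the maps $\phi_k:D_k(\B)\to D_k(\B')$ and $\bigoplus\phi_k:\cD^k(\B)\to\cD^k(\B')$ commute with $\tau_k$. We let $\phi_{k+1}$ be the induced map on cokernels.

When $\B=\A$ we write simply $D_k,\cD^k,\tau_k$. The \textit{derivation complex} $\cD^\bullet(\A,\m)$ has terms $\cD^k$, and its differential $\delta^k$ is the quotient map $\cD^k\to D_{k+1}$ followed by $\tau_{k+1}$.
\end{defn}

\begin{remark}\label{rem:Cohomology}
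For $k>0$ the maps $\delta^{k-1}$ and $\tau_k$ have the same image, so
\[
H^k\cong\ker\tau_{k+1}\qquad(k>0).
\]
The two remaining maps are always injective. Indeed, $\tau_0$ is the inclusion of $D(\A)$ in $\Der_\kk(S)$, and $\tau_1$ is the natural map $\Der_\kk(S)/D(\A)\to\bigoplus_{H\in\A}\Der_\kk(S)/D(\{H\})$, where $D(\A)=\bigcap_H D(\{H\})$.
\end{remark}

\begin{lem}\label{lem:Local}
Let $\B\subseteq\A$ and $k\ge0$.
\begin{enumerate}
\item If $r(\B)\le k$, then $\tau_k(\B)$ is an isomorphism, and so $D_{k+1}(\B)=0$.
\item For every prime $P$, the map $\phi_k:D_k(\B)_P\to D_k(\B(P))_P$ is an isomorphism. These isomorphisms identify $\tau_k(\B)_P$ with $\tau_k(\B(P))_P$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts go by induction on $k$, for all $\B$ at once.

(1) By induction $D_k$ vanishes on subsets of rank less than $k$ (for $k=0$ there are none). So if $r(\B)<k$, the source and target of $\tau_k(\B)$ are zero. If $r(\B)=k$, the only $X\in L_k$ with $r(\B_X)=k$ is $X=\bigcap_{H\in\B}H$. For this flat $\B_X=\B$, so $\tau_k(\B)$ is the identity.

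(2) Since $\B_X(P)=\B(P)_X$, the first assertion for $k$ implies the second for $k$. Taking cokernels gives the first for $k+1$. To start the induction, note that $D(\B(P))/D(\B)$ is killed by $\prod_{H\in\B\setminus\B(P)}\alpha_H^{\m(H)}$, which is not in $P$.
\end{proof}

\begin{remark}\label{rem:Agree}
Let $Y$ be a flat and $X\in L_k$. Then $(\A_Y)_X$ equals $\A_X$ if $X\supseteq Y$ and has rank less than $k$ otherwise. By Lemma~\ref{lem:Local}(1), $\cD^k(\A_Y)$ is the sum of the $D_k(\A_X)$ with $X\supseteq Y$, and $\cD^k\to\cD^k(\A_Y)$ is the projection. So Definition~\ref{defn:Complex} produces the same modules and the same complex as~\cite[Definitions~3.1 and~3.5]{DiPasquale}.
\end{remark}

Call a basis $x_1,\ldots,x_\ell$ of $V^*$ \textit{general} if, for all $k$ and all $X\in L_k$, the forms $x_{k+1},\ldots,x_\ell$ restrict to a basis of $X^*$. This asks that finitely many non-zero polynomials on $(V^*)^\ell$ do not vanish. So general bases exist when $\kk$ is infinite. Their last members $x_\ell$ then span $V^*$, since for any non-zero $v\in V$ we may add the condition $x_\ell(v)\neq0$.

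\begin{prop}\label{prop:Coordinates}
Let $x_1,\ldots,x_\ell$ be a general basis and put $R_k=\kk[x_{k+1},\ldots,x_\ell]$. For $0\le k<\ell$:
\begin{enumerate}
\item $\cD^k$ is a free $R_k$-module;
\item the kernel and cokernel of $\tau_k$ are killed by a homogeneous polynomial $f_k\in R_k=R_{k+1}[x_{k+1}]$ which is monic in $x_{k+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $X\in L_k$, and let $T\subseteq S$ be the subalgebra generated by the linear forms vanishing on $X$. Since the basis is general, $S=T\otimes_\kk R_k$. For $\B\subseteq\A_X$, every $\alpha_H$ in~\eqref{eq:Kernel} lies in $T$. So~\eqref{eq:Kernel} is obtained from the corresponding map over $T$ by applying $-\otimes_\kk R_k$. This functor commutes with the kernels, direct sums, and cokernels by which $D_k(\A_X)$ is built from these maps. Hence $D_k(\A_X)\cong E\otimes_\kk R_k$ for some $T$-module $E$, and a $\kk$-basis of $E$ is an $R_k$-basis of $D_k(\A_X)$.

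(2) On a flat $Z\in L_{k+1}$, the form $x_{k+1}$ agrees with a linear combination of $x_{k+2},\ldots,x_\ell$. So some linear form $\lambda_Z\in R_k$, monic in $x_{k+1}$, vanishes on $Z$. Put $g=\prod_{Z\in L_{k+1}}\lambda_Z$, and let $P\subset S$ be a prime with $g\notin P$. If $P$ contained $k+1$ independent forms $\alpha_H$, they would cut out some $Z\in L_{k+1}$ and their span would contain $\lambda_Z$, forcing $g\in P$. Therefore $r(\A(P))\le k$, and $(\tau_k)_P$ is an isomorphism by Lemma~\ref{lem:Local}. Thus the kernel and cokernel of $\tau_k$ vanish when $g$ is inverted. They are finitely generated over $S$, so a power $f_k$ of $g$ kills them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Free}]
By (F1)--(F3), each condition in the theorem says that certain modules over $A=S$ or $A=S[x^{-1}]$ are zero or projective. Definition~\ref{defn:Complex} commutes with a field extension $\kk\subseteq\kk'$. Moreover an $A$-module $M$ is zero, or projective, if and only if the $(A\otimes_\kk\kk')$-module $M\otimes_\kk\kk'$ is so, because $A\otimes_\kk\kk'$ is free over $A$ and $M$ is an $A$-summand of $M\otimes_\kk\kk'$. We may therefore assume that $\kk$ is infinite, and choose a general basis.

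(1) By Proposition~\ref{prop:Coordinates}, Lemma~\ref{lem:Division} applies to $\tau_k$ with $R=R_{k+1}$ and $x=x_{k+1}$. This proves~\eqref{eq:Step} for $0\le k<\ell$. The module $D_\ell$ is projective over the field $R_\ell=\kk$, and $\tau_k$ is an isomorphism for $k\ge\ell$ by Lemma~\ref{lem:Local}(1). Hence $D_0=D(\A)$ is projective over $R_0=S$ if and only if every $\tau_k$ is injective. By (F1) and Remark~\ref{rem:Cohomology}, this is (1).

(2) Invert $x_\ell$. For $k\le\ell-2$, the ring $R_k[x_\ell^{-1}]$ is a polynomial ring in $x_{k+1}$ over $R_{k+1}[x_\ell^{-1}]$. So Lemma~\ref{lem:Division} gives~\eqref{eq:Step} for these $k$ with $x_\ell$ inverted throughout. Since $f_{\ell-1}$ is a power of $x_\ell$, the map $\tau_{\ell-1}$ becomes an isomorphism, and $D_{\ell-1}[x_\ell^{-1}]\cong\cD^{\ell-1}[x_\ell^{-1}]$ is free over $R_{\ell-1}[x_\ell^{-1}]$. As before, we conclude that
\[
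D(\A)[x_\ell^{-1}]\text{ is projective over }S[x_\ell^{-1}]\iff H^k[x_\ell^{-1}]=0\text{ for all }k>0.
\]
As the general basis varies, the forms $x_\ell$ span $V^*$. Now (2) follows from (F2) and (F3).
\end{proof}

\section{Concluding remarks}
Proposition~\ref{prop:Coordinates} also describes the cohomology when it does not vanish. The target of $\tau_k$ is free over $R_k$ and its kernel is killed by $f_k$. So, for $2\le k<\ell$, the module $H^{k-1}$ is the $R_k$-torsion submodule of $D_k$.

The proof used nothing about derivations beyond the shape of the map~\eqref{eq:Kernel}. Take any finite-dimensional vector space $W$ and linear maps $W\to W_H$ for $H\in\A$, and let $D(\B)$ be the kernel of the induced map
\[
S\otimes_\kk W\longrightarrow\bigoplus_{H\in\B}S/\langle\alpha_H^{\m(H)}\rangle\otimes_\kk W_H .
\]
Then \S~\ref{sec:Criterion} applies unchanged, with $S\otimes_\kk W$ in place of $\Der_\kk(S)$. For instance, taking $W=\bigwedge^pV$ and contraction with $\alpha_H$ gives the same criterion for the modules of logarithmic $p$-derivations.

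\appendix

\section{Local freeness in terms of flats}\label{app:Flats}
Local freeness is often phrased in terms of the subarrangements $\A_X$. The translation is well known and is not needed above; we include it so that Theorem~\ref{thm:Free} is available in both forms.

\begin{lem}
The multi-arrangement $(\A,\m)$ is locally free if and only if $D(\A_X)$ is free for every flat $X\neq0$.
\end{lem}
\begin{proof}
For a prime $P\neq S_+$ we have $\A(P)=\A_X$, where $X=\bigcap_{H\in\A(P)}H$ is non-zero. By Lemma~\ref{lem:Local}(2), $D(\A)_P=D(\A_X)_P$. This proves the `if' direction.

Conversely, suppose $(\A,\m)$ is locally free and let $P$ be the ideal of a flat $X\ne0$. Then $\A(P)=\A_X$, so $D(\A_X)_P=D(\A)_P$ is free of rank $\ell$. Define $T$ as in the proof of Proposition~\ref{prop:Coordinates}(1), and let $R$ be generated by a complementary space of linear forms. As in that proof, $D(\A_X)=E\otimes_\kk R$ for a graded $T$-module $E$. Hence $D(\A_X)/PD(\A_X)=(E/T_+E)\otimes_\kk R$, and localizing at $P$ shows that $\dim_\kk E/T_+E=\ell$. By the graded Nakayama lemma $E$, and therefore $D(\A_X)$, is generated by $\ell$ elements. Since $D(\A_X)$ has rank $\ell$, it is free.
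\end{proof}

\begin{remark}
In~\cite[\S~2]{DiPasquale} local freeness is described both by the vector bundle condition and by freeness of $D(\A_X)$ for all flats $X\neq\bigcap_{H\in\A}H$. By the lemma, the two descriptions agree when $\A$ is essential, that is, when $r(\A)=\ell$. Otherwise Theorem~\ref{thm:Free}(2) has to be read with the vector bundle condition. For example, the four forms of Example~\ref{ex:FourPlanes}, viewed on $\kk^4$, satisfy the second description although $H^1$ has infinite length.
\end{remark}

\end{document}
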